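# Exact limits of metastability in antiferromagnetic Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing finite-temperature maps of metastable spinor condensates admit a phase whenever the Hartree-Fock (HF) gaps of its thermal cloud are positive. We replace this test by the complete second variation of the HF thermodynamic potential, which we reduce, for any spin, to one quadratic form in the condensate spinor. This form governs both uniform and nonuniform perturbations, and it always signals an instability before a gap closes. For the antiferromagnetic spin-1 gas we obtain the spinodals of the ferromagnetic, polar and antiferromagnetic phases in closed form, with no expansion in the temperature, the couplings or the Zeeman energies. The polar phase is never metastable at negative quadratic Zeeman energy. Under an explicit condition that covers the published diagrams for sodium, the ferromagnetic and antiferromagnetic phases are never stable together, so there is no three-phase region. At weak spin coupling we prove, without a symmetry ansatz, that no other condensed phase is metastable. In that limit heating contracts the overlap regions, opposite to the trend given by the gaps.

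## I. Introduction

The spin state of a spinor Bose-Einstein condensate results from a competition between the spin-dependent interaction and the linear and quadratic Zeeman energies, $p$ and $q$. An antiferromagnetic spin-1 gas has a ferromagnetic (FM), a polar (P) and an antiferromagnetic (AF) phase [1,2]. Two of the transitions among them are of first order, so a phase can survive as a local minimum beyond its equilibrium boundary. It does so up to its spinodal.

At zero temperature the spinodals follow from Bogoliubov theory [2]. The resulting bistability was studied in Ref. [3], and the instability of the P phase at $q<0$ was observed in Ref. [4]. Phuc, Kawaguchi and Ueda showed that quantum fluctuations can create metastability and that an enhanced symmetry on a phase boundary can forbid it [5].

At finite temperature, Kawaguchi, Phuc and Blakie computed the equilibrium HF diagram, derived the AF-FM boundary, and identified the role of spin coherence in the thermal cloud [6]. The Popov approximation was applied to ferromagnetic interactions in Ref. [7]. Serrano-Ensástiga and Mireles gave a finite-temperature *metastable* diagram [8], in which a symmetric HF solution is admitted if its gaps are positive. They found overlaps that grow with temperature, including an FM-AF overlap and a three-phase region, and they left the Hessian as an open question. Their approach was later carried to higher spins [9].

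In this work we solve the stability problem. That the HF Hessian is the static kernel of the random-phase approximation goes back to Thouless and Mermin [10], and related response functions have been used for spin-1 collective modes [11] and for the normal gas [12]. The new results are the closed-form spinodals in the $(q,p)$ plane at finite temperature, the exclusion of several overlaps, and the classification of all metastable states at weak spin coupling. All statements concern the HF functional of Refs. [6,8]. The derivations are given in the appendices.

## II. Model

Consider a uniform gas of spin-$f$ bosons with mass $m_a$, density $N$ and temperature $T=1/k_B\beta>0$. The Zeeman matrix is $Z=-pF_z+qF_z^2$, with $p\ge0$. The contact interaction is $\hat U=\sum_F g_F\hat P_F$, where $\hat P_F$ projects a pair onto even total spin $F$. The spin density matrix is $\rho=\rho^c+\rho^{nc}$, with $\rho^c=\Phi\Phi^\dagger$ and $N_c=\Phi^\dagger\Phi>0$.

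An ideal component with gap $\kappa$ has density

$$\nu(\kappa)=\lambda^{-3}\,\mathrm{Li}_{3/2}(e^{-\beta\kappa}),\qquad \lambda=h/\sqrt{2\pi m_ak_BT}. \tag{1}$$

Its free-energy density $\omega(x)$ satisfies $\omega'(\nu(\kappa))=-\kappa$, and $\omega'(x)=0$ for $x\geq\nu(0)$. It is convex and twice continuously differentiable. After minimizing over the momentum distribution of the cloud, the HF potential per volume is

$$\Omega=\mathrm{Tr}\,\omega(\rho^{nc})+\mathrm{Tr}\,(Z-\mu)\rho+\tfrac12\langle\rho,V\rho\rangle-\tfrac14\langle\rho^c,V\rho^c\rangle . \tag{2}$$

Here $\langle X,Y\rangle=\mathrm{Tr}\,XY$, and $\langle X,VY\rangle=2\,\mathrm{Tr}[\hat U(X\otimes Y)]$ contains the direct and exchange terms. We assume $V>0$, which holds when the spin-independent repulsion dominates. The stationarity conditions are

$$A\equiv Z-\mu+V\rho=-\omega'(\rho^{nc}),\qquad A\Phi=\tfrac12(V\rho^c)\Phi . \tag{3}$$

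The eigenvalues $\kappa_i$ of $A$ are the gaps, and $\Lambda_i$ denotes the corresponding eigenvalues of $\rho^{nc}$. At fixed $\Phi$, $\Omega$ is strictly convex in $\rho^{nc}$. The cloud is therefore unique and has the symmetries shared by $\Phi$ and the Hamiltonian. Its static response is

$$\chi_{ij}=\frac{\Lambda_i-\Lambda_j}{\kappa_j-\kappa_i},\qquad \chi_{ii}=-\nu'(\kappa_i). \tag{4}$$

The operator $\chi^{-1}$ divides the $ij$ element of a matrix by $\chi_{ij}$ in the eigenbasis of $A$. It remains finite and nonnegative when a gap vanishes.

For spin 1 we take the usual couplings with $c_0>c_1>0$ and write $d=c_0-c_1$, $g=c_0+c_1$. Let $\mathbf M=\mathrm{Tr}\,\rho\mathbf F$ and $\mathbf M_c=\mathrm{Tr}\,\rho^c\mathbf F$. The identity $\sum_\alpha F_\alpha\rho F_\alpha=\mathrm{Tr}\rho-\rho+\mathbf M\cdot\mathbf F$ gives

$$V\rho=g\,\mathrm{Tr}\rho+d\rho+2c_1\mathbf M\cdot\mathbf F,\qquad L\Phi=0,\quad L\equiv A-c_0N_c-c_1\mathbf M_c\cdot\mathbf F . \tag{5}$$

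With $\Phi=\sqrt{N_c}\,\zeta$, the symmetric phases are the following.

- **FM phase:** $\zeta=(1,0,0)^T$. The matrix $A$ is diagonal, with $\kappa_1=gN_c$.
- **P phase:** $\zeta=(0,1,0)^T$. The matrix $A$ is diagonal, with $\kappa_0=c_0N_c$.
- **AF phase:** $\zeta=(\zeta_1,0,\zeta_{-1})^T$, with $\zeta_{\pm1}>0$ and $s=\zeta_1^2-\zeta_{-1}^2$. The $m=\pm1$ block of $A$ has eigenvalues $\kappa_+>\kappa_-$ and eigenvectors $|\pm\rangle$. The third gap is $\kappa_0$.

All three have $\mathbf M=M\hat{\mathbf z}$. We abbreviate

$$\tilde p=p-2c_1M,\qquad r_{ij}=\frac1{1+d\chi_{ij}},\qquad \Theta(\chi)=\frac{2}{1+d\chi}-1-(c_0+3c_1)\chi . \tag{6}$$

## III. Approach and results

We call a solution *stable* if the second variation of $\Omega$ is positive in every direction not generated by a symmetry. We call it *unstable* if the second variation is negative in some direction.

Perturb the condensate by a spinor $\psi$, put $X=\psi\Phi^\dagger+\Phi\psi^\dagger$, and let the cloud relax. For any spin, the second variation becomes (Appendix A)

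$$Q[\psi]=2\psi^\dagger A\psi+2\,\mathrm{Re}\langle\psi\otimes\psi|\hat U|\Phi\otimes\Phi\rangle-\big\langle VX,(\chi^{-1}+V)^{-1}VX\big\rangle . \tag{7}$$

A solution is stable exactly when $Q>0$ apart from its symmetry modes. Nonuniform perturbations give no further condition. Conversely, a negative direction of $Q$ destabilizes an extended gas even if the particle number and the magnetization are conserved.

The gap criterion tests only the first term of Eq. (7). The second term describes collisions of two condensate atoms, and the third is the response of the cloud. Under $\psi\to i\psi$ the second term changes sign, while the third is never positive. If $A\psi=0$ with $\psi\neq0$, then

$$Q[\psi]+Q[i\psi]<0 . \tag{8}$$

Thus a solution with a vanishing gap is unstable, and by continuity so are all nearby solutions. At $T>0$, for any spin, no boundary of the form $\kappa_i=0$ is a limit of metastability.

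### A. Metastable phase diagrams

For spin 1, $Q$ separates into spin channels and a density channel. The spin channels are stable under the following conditions (Appendix B).

- **FM phase:**

$$p>c_1N_c\,\Theta(\chi_{1,-1}),\qquad p>q\left(1+\frac{4c_1\chi_{0,-1}}{1+d\chi_{0,-1}}\right). \tag{9}$$

- **P phase:** let $r_{\pm1}=r_{\pm1,0}$ and $D=1+2c_1(\chi_{1,0}r_1+\chi_{-1,0}r_{-1})$. The following matrix must be positive definite:

$$\mathsf M=\begin{pmatrix}r_1(q-\tilde p)&0\\0&r_{-1}(q+\tilde p)\end{pmatrix}+c_1N_c\left[\frac2D\begin{pmatrix}r_1^2&r_1r_{-1}\\ r_1r_{-1}&r_{-1}^2\end{pmatrix}-\begin{pmatrix}1&1\\1&1\end{pmatrix}\right]. \tag{10}$$

- **AF phase:** every solution obeys

$$p=c_1N_c\,s\,\Theta(\chi_{+-}). \tag{11}$$

On the $m=\pm1$ block define $\hat\chi=\sum_\pm\chi_{\pm0}|\pm\rangle\langle\pm|$ and $R=(1+d\hat\chi)^{-1}$, and let $\sigma_z$ be the Pauli matrix. For both $v=(1,1)^T$ and $v=(1,-1)^T$ one needs

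$$q\,\zeta^TR\zeta<c_1N_c\left[s^2-\frac{s\,\zeta^TR\sigma_z\zeta}{r_{+-}}+\frac{2(v^TR\zeta)^2}{1+2c_1v^T\hat\chi Rv}-(v^T\zeta)^2\right]. \tag{12}$$

Equation (11) is another form of the AF relation of Ref. [6]. Expanded at $s=1$, it reproduces Eq. (35) of that paper. Setting $\chi=0$ in Eqs. (9)–(12) gives the Bogoliubov conditions.

The density channel needs no separate test when

$$c_0\ge25c_1,\qquad N_*\equiv N-3\nu(0)>0,\qquad \varepsilon\equiv\frac{2}{\lambda^3}\sqrt{\frac{\pi\beta c_0}{N_*}}\le\frac1{10}. \tag{13}$$

Under Eq. (13), that channel is stable for every FM, P or AF solution with positive gaps, at all $p$ and $q$ (Appendix C). Equations (9), (10) and (12) are then necessary and sufficient.

The sodium parameters of Ref. [8] are $c_0=27c_1$ and $c_1N=1.75\times10^{-3}k_BT_0$, where $T_0$ is the condensation temperature of the scalar ideal gas. They give

$$\varepsilon\simeq0.295\,(T/T_0)\,[1-3(T/T_0)^{3/2}]^{-1/2}.$$

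Equation (13) therefore holds up to $T=0.25\,T_0$. This includes both finite-temperature metastable diagrams of Ref. [8].

### B. Overlaps between the phases

Three consequences follow. The first two hold at every temperature and for all $c_0>c_1>0$.

- **The P phase is unstable for $q\le0$, except at $p=q=0$.** At $p=0$, the unmagnetized AF phase is unstable for $q>0$. Reference [8] describes the quenches of Ref. [13] using metastable P and AF states at $(q,p)=(\mp0.5c_1N,0)$. These states are saddle points, and no barrier has to be crossed to leave them. This extends the zero-temperature behavior [2,4,5] to all $T$.

- **The FM spinodal against $m=0$ stays in a fixed wedge.** Since $0<\chi/(1+d\chi)<1/d$, for $q>0$ it satisfies

$$q<p<\frac{c_0+3c_1}{c_0-c_1}\,q . \tag{14}$$

For sodium the upper slope is $15/13$. No FM state is stable at $q\ge p>0$, whereas the line $\kappa_0=0$ moves into that region on heating [8].

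- **The FM and AF phases are never stable together.** Under Eq. (13), at given $(N,T,p,q)$ there is at most one stable solution of FM or AF type, up to symmetry (Appendix D). The FM-AF overlap and the three-phase region of Ref. [8] therefore contain no coexisting FM and AF minima.

The gaps mislead because of the exchange energy. At $c_1=p=q=0$ every direction of the spinor is equivalent, yet the two transverse components of the cloud have a gap $\kappa_\perp>0$. It is fixed by

$$\kappa_\perp=c_0[\nu(\kappa_\perp)-\nu(c_0N_c)],\qquad N=N_c+\nu(c_0N_c)+2\nu(\kappa_\perp). \tag{15}$$

This gap is the cost of turning the condensate while holding the cloud fixed. The last term of Eq. (7) cancels it. For sodium at $0.2\,T_0$, the first terms of the series for $\mathrm{Li}_{3/2}$ give $\kappa_\perp\approx0.9\,c_1N$, which is as large as the features of the diagram.

### C. Complete diagram at weak spin coupling

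So far the form of the order parameter has been prescribed. At weak spin coupling this restriction can be removed (Appendix E).

Fix $N$, $c_0$ and $T>0$ with $N_*>0$ and $\varepsilon\le1/10$, and fix any $K>0$. For all sufficiently small $c_1>0$, and all $(q,p)\ne(0,0)$ with $|p|,|q|\le Kc_1N$, **every condensed solution with $Q\ge0$ is FM, P or AF**. In particular, all broken-axisymmetry solutions are unstable. There are at most two stable states up to symmetry, and if there are two, one of them is P.

As $c_1\to0$, the stability regions, drawn in units of $c_1N$, tend to

$$\begin{aligned}\text{FM:}&\quad p>J,\quad p>q,\\ \text{P:}&\quad q>\sqrt{J^2+p^2}-J,\\ \text{AF:}&\quad p<J,\quad q<J-\sqrt{J^2-p^2}.\end{aligned} \tag{16}$$

Here $J=c_1N_c(2r-1/r)$ and $r=1-\kappa_\perp/(c_0N_c)$ are evaluated on the solution of Eq. (15). The scale $J$ is the limiting position of the AF-FM boundary of Ref. [6]. For sodium at $0.2\,T_0$, $J\approx0.70\,c_1N$, close to the height $0.68\,c_1N$ of the triple point in Ref. [8].

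At fixed $N$, $J$ decreases strictly with $T$. Heating therefore contracts the overlaps toward the origin. The P-AF overlap has an area proportional to $J^2$, and the P-FM overlap is a band whose width in $q$ tends to $J$ at large $p$. In the same limit all gaps stay of order $\kappa_\perp$ or larger, so the gap criterion accepts every solution in the window.

## IV. Conclusions

We have reduced the stability of an HF spinor condensate to the form (7) and obtained the finite-temperature spinodals of the three spin-1 phases in closed form. The metastable diagram differs qualitatively from the one based on the gaps. It has no P-AF overlap on the $p=0$ axis and, under Eq. (13), no FM-AF overlap. At weak spin coupling its remaining overlaps shrink on heating. Equation (7) applies unchanged to the higher-spin phases of Ref. [9].

The exclusion of broken-axisymmetry minima is proved only below a threshold in $c_1$ that we have not made explicit, so it is not established for the sodium couplings. The results of Secs. III A and III B do apply to sodium. Lifetimes, anomalous correlations and the critical region lie outside this analysis.

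## Appendix A: Second variation

Vary $\Phi\to\Phi+\epsilon\psi$ and $\rho^{nc}\to\rho^{nc}+\epsilon\tau$. The second derivative of $\mathrm{Tr}\,\omega(\rho^{nc})$ is given by the divided differences of $\omega'$, which are $1/\chi_{ij}$. With $\delta\rho=X+\tau$,

$$\delta^2\Omega=\langle\tau,\chi^{-1}\tau\rangle+\langle\delta\rho,V\delta\rho\rangle+2\psi^\dagger A\psi-\tfrac12\langle X,VX\rangle-\psi^\dagger(V\rho^c)\psi . \tag{A1}$$

The minimum of the first two terms over $\tau$ is $\langle X,VX\rangle-\langle VX,(\chi^{-1}+V)^{-1}VX\rangle$. The definition of $V$ gives

$$\tfrac12\langle X,VX\rangle-\psi^\dagger(V\rho^c)\psi=2\,\mathrm{Re}\langle\psi\otimes\psi|\hat U|\Phi\otimes\Phi\rangle .$$

This proves Eq. (7). Equation (8) follows because $X$ cannot vanish for both $\psi$ and $i\psi$. For spin 1, Eq. (A1) reads

$$\delta^2\Omega=\langle\tau,\chi^{-1}\tau\rangle+g(\mathrm{Tr}\,\delta\rho)^2+d\,\mathrm{Tr}\,\delta\rho^2+2c_1|\delta\mathbf M|^2+2\psi^\dagger L\psi-c_0(\mathrm{Tr}X)^2-c_1|\delta\mathbf M_c|^2 . \tag{A2}$$

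Now take a solution with positive gaps and a nonuniform perturbation. The interactions are local, so only two things change. The condensate acquires a gradient energy, and $\chi_{ij}$ is replaced by the static Lindhard function $\chi_{ij}(\mathbf k)>0$. The latter is the Fourier transform of

$$\int_0^\beta G_i(\mathbf x,u)\,G_j(\mathbf x,\beta-u)\,du,\qquad G_i(\mathbf x,u)=\sum_{l\ge0}e^{-(u+l\beta)\kappa_i}\,\mathcal K_{u+l\beta}(\mathbf x),$$

where $\mathcal K$ is the free heat kernel. This function is positive, so $\chi_{ij}(\mathbf k)\le\chi_{ij}(0)=\chi_{ij}$. The total second variation is therefore at least

$$\int\Big(\frac{\hbar^2}{m_a}|\nabla\psi|^2+Q[\psi(\mathbf x)]\Big)\,d\mathbf x .$$

Conversely, if $Q[\psi]<0$, a modulation $\psi\cos(\mathbf k\cdot\mathbf x)$ with small $k$, accompanied by its optimal $\tau$, lowers $\Omega$. It changes the particle number and the magnetization only at second order. A uniform second-order change of the cloud restores both, and by stationarity it does not affect $\Omega$ at that order.

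## Appendix B: Spin channels

Rotations about $z$ decouple the channels. For FM they are $\psi_1$, $\psi_0$ and $\psi_{-1}$. For P they are $\psi_0$ and $(\psi_1,\psi_{-1}^*)$. For AF, the rotation by $\pi$ and complex conjugation separate the real and imaginary parts of $\psi_0$ and of $(\psi_1,\psi_{-1})$.

A channel with $|\Delta m|=1$ involves two off-diagonal elements of $X$, which we collect in a column $U$. Let $Y$ be the corresponding column of $\delta\rho$, let $\hat\chi$ be the response on it, and put $R=(1+d\hat\chi)^{-1}$. Then $|\delta\mathbf M|^2=2|v^TY|^2$, with $v$ specified below. We use

$$(Y-U)^\dagger\hat\chi^{-1}(Y-U)+d\,Y^\dagger Y=d\,U^\dagger RU+(Y-RU)^\dagger(\hat\chi R)^{-1}(Y-RU).$$

Minimizing Eq. (A2) over $Y$ gives

$$\tfrac12Q=d\,U^\dagger RU+\frac{2c_1|v^TRU|^2}{1+2c_1v^T\hat\chi Rv}+\psi^\dagger L\psi-c_1|v^TU|^2 . \tag{B1}$$

For FM and P, Eqs. (3)–(5) imply

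$$\kappa_i-\kappa_j=r_{ij}\big[q(i^2-j^2)-\tilde p\,(i-j)+d(\rho^c_{ii}-\rho^c_{jj})\big]. \tag{B2}$$

### 1. FM phase

For $\psi_{-1}$ the magnetization does not change at first order. Equation (B1) then holds with a scalar $U$ and $v=0$. Writing $\chi=\chi_{1,-1}$ and $r=r_{1,-1}$,

$$\frac{Q}{2|\psi_{-1}|^2}=\kappa_{-1}-dN_c(1-r)=2(r\tilde p+c_1N_c). \tag{B3}$$

Equation (B2) gives $M=rN_c+2\chi r\tilde p$. Hence

$$p-c_1N_c\Theta(\chi)=(1+4c_1\chi r)(\tilde p+c_1N_c/r),$$

which proves the first condition in Eq. (9).

For $\psi_0$ we have $U=\sqrt{N_c}(\psi_0^*,0)^T$, $v=(1,1)^T$ and $\hat\chi=\mathrm{diag}(\chi_{1,0},\chi_{0,-1})$. Put $y_1=\chi_{1,0}r_{1,0}$, $y_2=\chi_{0,-1}r_{0,-1}$ and $D=1+2c_1(y_1+y_2)$. Equation (B2) gives

$$L_{00}=c_1N_c-r_{1,0}(dN_c+q-\tilde p),\qquad M=r_{1,0}N_c+y_1(\tilde p-q)+y_2(\tilde p+q).$$

Therefore

$$\frac{Q}{2|\psi_0|^2}=r_{1,0}\Big(\tilde p-q+\frac{2c_1N_cr_{1,0}}D\Big)=\frac{r_{1,0}}D\,(p-q-4c_1y_2q),$$

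which proves the second condition.

### 2. P phase

Here $U=\sqrt{N_c}(\psi_1,\psi_{-1}^*)^T$, $v=(1,1)^T$ and $\hat\chi=\mathrm{diag}(\chi_{1,0},\chi_{-1,0})$. Equation (B2) gives $L_{\pm1,\pm1}=r_{\pm1}(q\mp\tilde p-dN_c)$. The terms $dN_cr_{\pm1}$ cancel in Eq. (B1), leaving $Q=2U^\dagger\mathsf MU/N_c$.

On the vector $(r_{-1},-r_1)^T$, the quadratic form of $\mathsf M$ equals

$$r_1r_{-1}\big[q(r_1+r_{-1})+\tilde p\,(r_1-r_{-1})\big]-c_1N_c(r_1-r_{-1})^2 . \tag{B4}$$

By Eq. (B2), $\kappa_{-1}-\kappa_1$ has the sign of $\tilde p$. Since $\nu$ is strictly convex, $r_{-1}-r_1$ has that sign too. Thus Eq. (B4) is negative for $q\le0$ unless $q=\tilde p=0$. In that case $M=0$, and so $p=0$.

### 3. AF phase

For a matrix on the $m=\pm1$ block, define its Bloch vector as the trace of its product with $\boldsymbol\sigma$. Let $N_c\hat{\mathbf s}$ and $\mathbf K$ be the Bloch vectors of $\rho^c$ and $A$, so that $\hat s_z=s$ and $\hat s_x\ne0$. Write $\chi=\chi_{+-}$ and $r=r_{+-}$.

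The cloud has Bloch vector $-\chi\mathbf K$, so Eq. (3) gives $\mathbf K=r(dN_c\hat{\mathbf s}-2\tilde p\,\hat{\mathbf z})$. The equation $L\Phi=0$ requires $\mathbf K-2c_1N_cs\,\hat{\mathbf z}$ to be parallel to $\hat{\mathbf s}$. Hence

$$r\tilde p=-c_1N_cs,\qquad \mathbf K=N_c(dr\,\hat{\mathbf s}+2c_1s\,\hat{\mathbf z}),\qquad M=N_cs(r-2c_1\chi). \tag{B5}$$

These relations give Eq. (11). On the block, $L$ has eigenvalues $0$ and $-drN_c$. It follows that

$$\kappa_+\ge c_0N_c,\qquad\kappa_-\ge dN_c(1-r). \tag{B6}$$

For the $\psi_0$ channel, $U=\psi_0^*\Phi$. Real $\psi_0$ has $v=(1,1)^T$, and imaginary $\psi_0$ has $v=(1,-1)^T$. On the block, Eq. (3) gives

$$A-\kappa_0=R\,(q-\tilde p\sigma_z+d\Phi\Phi^T).$$

Take the expectation value in $\zeta$ and use $\zeta^TA\zeta=N_c(c_0+c_1s^2)$. The result is

$$dN_c\,\zeta^TR\zeta+L_{00}=c_1N_cs^2-\zeta^TR(q-\tilde p\sigma_z)\zeta .$$

Inserting this and Eq. (B5) in Eq. (B1) proves Eq. (12). If $s=0$, then $\zeta$ is an eigenvector of $R$, and Eq. (12) with $v=(1,-1)^T$ reduces to $q<0$.

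## Appendix C: Density channels

Positive gaps imply $N_c\ge N_*$. Comparing the polylogarithm series with an integral gives $-\nu'(\kappa)\le\lambda^{-3}\sqrt{\pi\beta/\kappa}$. For a level $j$ with $\kappa_j\ge c_0N_c$, the convexity of $\nu$ and Eq. (13) then give

$$c_0\chi_{jj}\le\tfrac1{20},\qquad c_0\chi_{ij}\le\tfrac1{10}. \tag{C1}$$

In particular, $r_{ij}\ge10/11$ and $0.7<\Theta(\chi_{ij})<1$.

Let $z_i$ be the diagonal elements of $\delta\rho$ in the eigenbasis of $A$, and let $w_j=X_{jj}$. For any real $h$,

$$\frac{(z_j-w_j)^2}{\chi_{jj}}\ge2h(w_j-z_j)-\chi_{jj}h^2,\qquad g\Big(\sum_i z_i\Big)^2\ge\frac h2\sum_i z_i-\frac{h^2}{16d}. \tag{C2}$$

We choose $h=5dw_j/4$, and we discard the nonnegative terms $\tau_{ii}^2/\chi_{ii}$ with $i\neq j$.

### 1. FM and P phases

Let $j$ be the condensed level. Insert Eq. (C2) in Eq. (A2), drop $2c_1\delta M^2$, and minimize over the $z_i$. This gives

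$$\delta^2\Omega\ge2hw_j-h^2\Big(\chi_{jj}+\frac3{4d}\Big)-gw_j^2\ge\Big(\frac{5d}4-g\Big)w_j^2 . \tag{C3}$$

The coefficient is positive for $c_0\ge25c_1$. The bound does not involve the other two gaps.

### 2. AF phase

Imaginary $(\psi_1,\psi_{-1})$ are the two symmetry modes, so we take $\psi_{\pm1}$ real. Use units with $c_1=1$, so that $d\ge24$. Put $B=\delta M_c$ and $\xi=\delta\rho_{+-}-rX_{+-}$, and let $\gamma$ be the angle between $\mathbf K$ and $\hat{\mathbf z}$.

The eigenvalues of $L$ give $2\psi^\dagger L\psi=2dr(w_+w_--X_{+-}^2)$. The off-diagonal elements contribute $2drX_{+-}^2+2\xi^2/(\chi r)$ to Eq. (A2). Hence

$$\delta^2\Omega=\sum_i\Big(\frac{\tau_{ii}^2}{\chi_{ii}}+dz_i^2\Big)+g\Big(\sum_iz_i\Big)^2+\frac{2\xi^2}{\chi r}+2\delta M^2+2drw_+w_--c_0(w_++w_-)^2-B^2 .$$

With a suitable sign convention for $|-\rangle$,

$$\delta M=rB+[z_+-z_--r(w_+-w_-)]\cos\gamma+2\xi\sin\gamma .$$

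Use Eq. (C2) with $j=+$, together with $2\delta M^2\ge3B\,\delta M-\tfrac98B^2$. Minimizing over $\xi$ and the $z_i$ yields

$$\begin{aligned}\delta^2\Omega\ge{}&\Big(\frac d4-1\Big)w_+^2+\Big[3r-1-\frac9{16}\Big(2+8\chi+\frac8d\Big)\Big]B^2+\Big(\frac{15}4-3r\Big)w_+B\cos\gamma\\&+3rBw_-\cos\gamma-2(c_0-dr)w_+w_--c_0w_-^2 .\end{aligned} \tag{C4}$$

Next, project the Bloch vector of $X$ on $\mathbf K$. With $k=|\mathbf K|/N_c\in[dr,dr+2]$, Eq. (B5) gives

$$k(w_+-w_-)=dr(w_++w_-)+2sB .$$

Therefore $|w_-|\le(|w_+|+|B|)/(dr)$.

By Eq. (C1), the first three coefficients in Eq. (C4) are at least $5$, at least $0.39$, and at most $1.03$ in modulus. Moreover,

$$\frac3d<0.13,\qquad \frac{2(c_0-dr)}{dr}<0.29,\qquad \frac{c_0}{(dr)^2}<0.06 .$$

Collecting terms,

$$\delta^2\Omega\ge4.6\,w_+^2+0.2\,B^2-1.6\,|w_+B| .$$

This form is positive definite. Finally, $w_+=B=0$ implies $\mathrm{Tr}X=\delta M_c=0$, and hence $X=0$ because $\hat s_x\neq0$.

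## Appendix D: The FM and AF phases do not overlap

Assume Eq. (13), fix $N$, and set $\Phi_0=0$. Minimize the free energy over the cloud. Where the gaps are positive, the result is a smooth function of $x_{\pm1}=|\Phi_{\pm1}|^2$, because a smooth even function is smooth in the square of its argument [14].

Call a local minimum of this function with positive gaps a *planar minimum*. Every stable FM state is one. By Appendix C, every AF solution with positive gaps is a nondegenerate one, and by Eq. (11) it has $s\ge0$. The reversed FM state is not one, since it would require $-p\ge c_1N_c\Theta>0$. We show that there is at most one planar minimum.

*Continuation.* AF minima continue uniquely when $(q,p)$ changes. Near an FM solution, Eq. (C3) lets us eliminate $x_1$. This leaves a function $\mathcal F(x_{-1})$ on an interval $[0,x_0]$.

Any zero of $\mathcal F'$ at $x_{-1}>0$ is an AF solution, so $\mathcal F''>0$ there. Thus $\mathcal F'$ changes sign at most once, from negative to positive. The interval contains at most one minimum, this minimum persists under small changes of $(q,p)$, and a limit of such minima is again a minimum. Distinct planar minima therefore remain distinct along any bounded path on which their gaps stay bounded away from zero.

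*The path.* The two gaps of the $m=\pm1$ block stay bounded away from zero by Eqs. (B3) and (B6). To control $\kappa_0$, first lower $q$. The value of a local minimum is locally concave in $q$, with derivative $N-\Lambda_0$. So $\Lambda_0$ cannot increase along this leg, and $\kappa_0$ cannot decrease.

Once $q$ is sufficiently negative, Eq. (3) keeps $\kappa_0$ positive while $p$ is raised above $c_1N$. There Eq. (11) has no solution, so both minima would have to be FM.

*Uniqueness of FM.* At fixed FM spinor, minimize over the cloud and regard the result as a function of $N_c\in[N_*,N)$. By Eq. (C3), each of its stationary points is a strict minimum. There is therefore at most one, which completes the proof. The same argument shows that the P solution with positive gaps is unique.

## Appendix E: Weak spin coupling

### 1. Reference state and the scale $J$

At $c_1=p=q=0$, Eq. (3) makes $\Phi$ an eigenvector of $\rho^{nc}$ and reduces to Eq. (15). The first equation in (15) has a unique positive root, which increases with $N_c$. The right side of the second is strictly increasing for $N_c\ge N_*$, since $3c_0\chi_{jj}<1$. It is below $N$ at $N_c=N_*$ and above $N$ at $N_c=N$. The solution is thus unique apart from the choice of $\zeta$, and it has

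$$\rho=\nu(\kappa_\perp)+rN_c\,\zeta\zeta^\dagger .$$

The quantity $1/r-1$ equals $c_0$ times the mean of $-\nu'$ over the interval $[(1-r)c_0N_c,\,c_0N_c]$. Now $-\nu'\propto T^{1/2}\mathrm{Li}_{1/2}(e^{-\beta\kappa})$ decreases with $\kappa$ and increases with $T$. Hence $r$ increases with $N_c$ and decreases with $T$.

Write $N=N_c+3\nu(c_0N_c)+2(1-r)N_c$. At fixed $N_c$ this increases with $T$. At fixed $N$, therefore, both $N_c$ and $r$ decrease with $T$. Since $r\ge10/11$, $J$ is positive and strictly decreasing.

### 2. Reduction to the spinor

A solution with $Q\ge0$ has positive gaps by Eq. (8). It therefore has $N_c\ge N_*$ and a bounded $A$. By compactness, all such solutions approach the reference family as $c_1\to0$.

By Eq. (C3), the reference state is nondegenerate in $(N_c,\rho^{nc})$ at fixed $\zeta$ and $N$. The implicit function theorem eliminates these variables. It leaves a free energy analytic in $(\zeta,c_1,Z)$ and invariant under joint rotations of $\zeta$ and $Z$. Up to a constant, this free energy is $c_1rN_c\,\mathcal G$, where

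$$\mathcal G=\zeta^\dagger(-\bar pF_z+\bar qF_z^2)\zeta+\frac j2|\zeta^\dagger\mathbf F\zeta|^2+c_1\mathcal R,\qquad(\bar p,\bar q,j)=(p,q,J)/c_1 .$$

The leading term is the perturbation evaluated on the reference state. The remainder $\mathcal R$ is analytic, with bounded derivatives in the window considered.

In the Cartesian spin basis, up to a phase and a rotation about $z$,

$$\zeta=\sqrt t\,e^{i\theta}(\cos u\,\mathbf e_x+i\sin u\,\mathbf e_y)+\sqrt{1-t}\,\mathbf e_z ,$$

with $|u|\le\pi/4$ and $|\theta|\le\pi/2$. The P phase is $t=0$, and the FM and AF phases have $t=1$. By symmetry, $\mathcal G$ is even in $\sqrt t$ and in $\sqrt{1-t}$, so it is analytic in $t\in[0,1]$. Explicitly,

$$\mathcal G=t(\bar q-\bar p\sin2u)+\frac j2\Big(1-|1-t+te^{2i\theta}\cos2u|^2\Big)+c_1\mathcal R . \tag{E1}$$

### 3. Exclusion of $0<t<1$

We show that $\partial_t^2\mathcal G<0$ at every stationary point with $0<t<1$, which gives a negative direction of $Q$. Equation (E1) yields

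$$\partial_t^2\mathcal G=-j\,|1-e^{2i\theta}\cos2u|^2+O(c_1).$$

This settles the claim outside a small fixed neighborhood of $u=\theta=0$. Inside that neighborhood the leading term degenerates, and we use the exact symmetries.

At $t=0$, $\mathcal G$ is independent of $u$ and $\theta$. At $t=1$, it is independent of $\theta$. Time reversal combined with a rotation by $\pi$ about $x$ makes it even in $\theta$. Hence

$$\partial_\theta\mathcal G=t(1-t)\,\theta\,[4j+O(u^2+\theta^2+c_1)],$$

and stationarity forces $\theta=0$. Then

$$\mathcal G=t(\bar q-\bar p\sin2u+2j\sin^2u)-2jt^2\sin^4u+c_1\mathcal R . \tag{E2}$$

Time reversal makes $\mathcal G$ invariant under $(u,\bar p)\to(-u,-\bar p)$. Rotational invariance makes it independent of $t$ when $u=\bar p=\bar q=0$. The equations $t^{-1}\partial_u\mathcal G=0$ and $\partial_t\mathcal G=0$ therefore give

$$|\bar p|\le C|u|,\qquad|\bar q|\le Cu^2, \tag{E3}$$

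with $C$ independent of $t$ and of small $c_1$. Since $(q,p)\neq(0,0)$, we have $u\ne0$.

Assign weight one to $u$ and $\bar p$, and weight two to $\bar q$. The Taylor series of $\mathcal R$ contains only even weights. Write $\zeta=\mathbf a+i\mathbf b$, where $\mathbf a\perp\mathbf b$ and $\mathbf b=\sqrt t\sin u\,\mathbf e_y$. Rotational invariance fixes the $t$ dependence of every term of weight two.

- The $u^2$ term is proportional to $|\mathbf b|^2=tu^2+O(u^4)$.
- The $u\bar p$ term is proportional to $\bar p\,(\mathbf a\times\mathbf b)_z=\bar p\,[tu+O(u^3)]$. The other invariant, $\bar p\,b_z$, vanishes.
- The $\bar p^2$ and $\bar q$ terms are evaluated at $\mathbf b=0$ and are quadratic in the field direction. They are affine in $a_z^2=1-t$.

All these terms are affine in $t$. By Eq. (E3), $\partial_t^2\mathcal R=O(u^4)$. Equation (E2) now gives

$$\partial_t^2\mathcal G=-4j\sin^4u+O(c_1u^4)<0$$

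for small $c_1$. Only $t=0$ and $t=1$ remain, and the uniqueness of the cloud identifies these states as P, FM or AF.

### 4. Limiting regions

For the P and FM states, the implicit function theorem provides solutions throughout the window. At $t=1$, $\mathcal G$ is a strictly convex function of $s=\sin 2u$ for small $c_1$, which provides the AF solution for $p<J$ in the limit.

As $c_1\to0$, the factors $r_{ij}$ between the condensed level and the others tend to $r$, and $D\to1$. For the P phase, $\tilde p=p+O(c_1^2)$. For the AF phase, $R\zeta\to r\zeta$. Equations (9) and (11) become $p>\max(J,q)$ and $p=Js$. The matrix $\mathsf M/r$ becomes

$$\begin{pmatrix}q-p+J&J\\J&q+p+J\end{pmatrix},$$

and Eq. (12) becomes $q<J(1\pm\sqrt{1-s^2})$. These conditions are Eq. (16).
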